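\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pathfinder}{\texttt{Pathfinder}}

\begin{document}

\title{An algorithmic barrier for long paths in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le j\le k-1$, and let $p_0$ be the threshold for a $j$-tight path of linear length in the random $k$-uniform hypergraph $H^k(n,p)$. We determine how long a path can be found at $p=cp_0$ by algorithms that inspect each $k$-set at most once and store a near-linear number of edges. Whatever their computing power, the best they can do is to leave $(1+o(1))c^{-1/(k-j)}n$ vertices uncovered, which is the point at which depth-first search stalls. The same barrier holds for noise-stable algorithms and for polynomials of degree up to $n/(\ln n)^4$.

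The barrier persists when $c$ grows polylogarithmically. In particular, stable algorithms, and single-pass algorithms storing $O(n)$ edges, cannot find a tight Hamilton cycle when $pn\le(\ln n)^2/(\ln\ln n)^5$, although one exists as soon as $pn$ exceeds $e$. For these classes this answers a question of Dudek and Frieze in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that for $c>1$ the random graph $G(n,c/n)$ whp\footnote{With probability tending to $1$ as $n\to\infty$.} contains a path of linear length, and that depth-first search finds one (see also~\cite{KS}). In graphs, other algorithms do better. When $c=1+\eps$, depth-first search reaches a length of about $\eps^2n$~\cite{EFM}, whereas a construction of Anastos~\cite{Anastos} gives $1.581\eps^2n$. We show that hypergraphs behave differently: if consecutive edges must share at least two vertices, then broad classes of algorithms cannot improve on depth-first search.

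\subsection{Paths in random hypergraphs}

In $H^k(n,p)$, every $k$-subset of $[n]$ is an edge with probability $p$, independently of the others.

\begin{definition}
A \emph{$j$-tight path} of length $g$ is a sequence of distinct vertices $v_1,\dots,v_{g(k-j)+j}$ together with the edges $e_i=\{v_{(i-1)(k-j)+1},\dots,v_{i(k-j)+j}\}$, $1\le i\le g$. It \emph{misses} the other vertices of $[n]$. For $j=k-1$ it is called \emph{tight}.
\end{definition}

Define $a$ by $1\le a\le k-j$ and $a\equiv k\pmod{k-j}$, and put
\[
b:=k-j-a,\qquad p_0:=\frac{1}{\binom{k-j}{a}\binom{n-j}{k-j}}.
\]
Cooley, Garbe, Hng, Kang, Sanhueza-Matamala and Zalla showed that paths of linear length appear at $p_0$. Their supercritical result includes the following.

\begin{theorem}[\cite{CGHKSZ}]\label{thm:source}
Let $2\le j\le k-1$, let $\delta>0$, and let $\eps>0$ be a sufficiently small constant. If $p=(1+\eps)p_0$, then whp the length $L$ of the longest $j$-tight path in $H^k(n,p)$ satisfies
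\[
(1-\delta)\frac{\eps n}{(k-j)^2}\le L\le(1+\delta)\frac{2\eps n}{(k-j)^2}.
\]
\end{theorem}

The upper bound is a first moment estimate. The lower bound comes from a depth-first search called \pathfinder, which makes $O(n^{k-j+1})$ queries and never repeats one. In discussing the factor of two, the authors raise the possibility that a more thorough search goes further~\cite[Section~9.2]{CGHKSZ}.

A related question arises at larger densities. If $c>e^{k-j}$ is constant and $k-j$ divides $n$, then whp $H^k(n,cp_0)$ has a $j$-tight Hamilton cycle. This was proved by Dudek and Frieze~\cite{DF} for tight cycles with $k\ge4$, and by Narayanan and Schacht~\cite{NS} for all $j\ge2$. Both proofs use the second moment method, and Dudek and Frieze asked for algorithms that find such cycles at the threshold.

\subsection{Main results}

Throughout, $2\le j\le k-1$ and $\gamma\in(0,1)$ are fixed, $p=cp_0$, and $c=c(n)$ is such that
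\begin{equation}\label{eq:range}
\theta:=c^{-1/(k-j)}\qquad\text{satisfies}\qquad \frac{(\ln\ln n)^5}{(\ln n)^2}\le\theta\le1 .
\end{equation}
A path that misses $u$ vertices has on average about $c(u/n)^{k-j}$ one-edge continuations, and this number falls to one at $u=\theta n$. We call a $j$-tight path \emph{long} if it misses at most $(1-\gamma)\theta n$ vertices.

\begin{definition}\label{def:explore}
An \emph{exploration algorithm of capacity $M$} is a possibly randomised algorithm which works in rounds and maintains a set of edges, its \emph{pool}, which is initially empty.
\begin{itemize}
\item In each round it adaptively queries any number of $k$-sets, learning whether they are edges. No $k$-set is queried twice during the whole run.
\item At the end of a round it may delete edges from the pool, and may insert at most $n/(\ln n)^2$ of the edges found in that round.
\item The pool never has more than $M$ edges, and the output must lie in the final pool.
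\end{itemize}
\end{definition}

The algorithm may remember everything it has seen and may perform arbitrary computations. If either the bound on the pool or the bound on insertions were dropped, it could read the whole hypergraph and search exhaustively. \pathfinder\ is an exploration algorithm of capacity $n$. More generally, the definition covers every algorithm that reads the $k$-sets once each, in an adaptive order, while holding at most $M$ edges for use in its output.

\begin{theorem}\label{thm:main}
Let $H=H^k(n,cp_0)$, where $c$ satisfies~\eqref{eq:range}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{main:alg} There is a polynomial-time exploration algorithm of capacity $2n$ which whp finds a $j$-tight path in $H$ missing at most $(1+\gamma)\theta n$ vertices.
\item\label{main:barrier} Suppose that $M\le n\ln\ln n$, or that $c$ is constant and $M=n^{1+o(1)}$. Then every exploration algorithm of capacity $M$ whp fails to find a $j$-tight path in $H$ missing at most $(1-\gamma)\theta n$ vertices.
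\end{enumerate}
\end{theorem}

For $c=1+\eps$, a path missing $\theta n$ vertices has length $(1+O(\eps))\eps n/(k-j)^2$. Thus the lower bound in Theorem~\ref{thm:source} is the limit of what these algorithms can achieve. For $c>e^{k-j}$ there are paths missing only $O(1)$ vertices, so there is a gap between what exists and what can be found in this way.

One consequence involves no restriction except on the number of queries.

\begin{corollary}\label{cor:query}
Let $c$ be constant. Every algorithm that accesses $H^k(n,cp_0)$ through at most $n^{k-j+1+o(1)}$ adaptive queries whp fails to find a long path.
\end{corollary}

Our second theorem concerns algorithms that see the entire hypergraph. An \emph{$\eta$-perturbation} of $H^k(n,p)$ is obtained by resampling each $k$-set independently with probability $\eta$. Put
\[
D:=\Big\lfloor\frac{\gamma\theta n}{4k}\Big\rfloor .
\]

\begin{theorem}\label{thm:stable}
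Let $c$ satisfy~\eqref{eq:range}, let $\eta\ge(\ln n)^2/n$, and let $H'$ be an $\eta$-perturbation of $H=H^k(n,cp_0)$. Let $\cA$ be any map from hypergraphs on $[n]$ to sets of edges. Then, with probability $1-o(1)$ uniformly in $\cA$, at least one of the following fails:
\begin{itemize}
\item $\cA(H)$ and $\cA(H')$ are the edge sets of long paths in $H$ and $H'$, respectively;
\item $|\cA(H)\mathbin{\triangle}\cA(H')|\le D$.
\end{itemize}
\end{theorem}

By uniformity, the theorem also applies to randomised algorithms run twice with the same seed. The smallest permitted noise destroys only $O((\ln n)^2)$ edges of a given path. Even so, every rule for selecting a long path must respond by changing $\Omega(\theta n)$ edges.

Let $f$ assign a real number $f_e(H)$ to each $k$-set $e$. We say that $f$ \emph{finds} a path $P\subseteq H$ if, apart from at most $D/4$ exceptional $k$-sets, $f_e(H)\ge2/3$ for $e\in P$ and $f_e(H)\le1/3$ for $e\notin P$.

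\begin{corollary}\label{cor:lowdeg}
Let $c$ satisfy~\eqref{eq:range} and let $H=H^k(n,cp_0)$. Suppose that each $f_e$ is a polynomial of degree at most $n/(\ln n)^4$ in the edge indicators of $H$, and that $\EE\sum_ef_e(H)^2=O(n)$. Then whp $f$ does not find a long path.
\end{corollary}

A $j$-tight Hamilton cycle becomes a long path after at most $k$ edges are deleted. Hence stable algorithms, low-degree polynomials and exploration algorithms of capacity $n\ln\ln n$ do not find such a cycle anywhere in the range~\eqref{eq:range}, for any $j\ge2$. For tight cycles this range extends to $pn=(\ln n)^2/(\ln\ln n)^5$.

\subsection{Related work}

Cooley~\cite{Cooley} extended the lower bound of Theorem~\ref{thm:source} to every constant $c>1$. For constant $c$, Theorem~\ref{thm:main}\ref{main:alg} should be credited to~\cite{CGHKSZ,Cooley}. We include a short proof that also covers growing $c$.

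Algorithms for tight Hamilton cycles were given by Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} for $p\ge n^{-1+\eps}$, by Nenadov and \v{S}kori\'c~\cite{NeSk} in quasipolynomial time for $p\ge C(\ln n)^8/n$, and by Allen, Koch, Parczyk and Person~\cite{AKPP} in polynomial time for $p\ge C(\ln n)^3/n$. The last of these also avoids repeated queries and assembles its output from small pieces. Our results show that a polylogarithmic loss is unavoidable for such methods. The number of queries needed to find paths in random graphs was studied in~\cite{FKSV}.

Theorem~\ref{thm:stable} belongs to the theory of overlap gaps, which Gamarnik and Sudan~\cite{GS} introduced for independent sets in random graphs. It was developed for local algorithms in~\cite{RV}, for low-degree polynomials in~\cite{GJW,Wein}, and for online algorithms in~\cite{GKW}. We use Wein's idea~\cite{Wein} of a sequence of solutions, each contributing a prescribed number of new elements. We also use the observation of Huang and Sellke~\cite{HS} that success and stability are positively correlated along a reversible chain. The splitting procedure in Proposition~\ref{prop:sets} is modelled on the container algorithm of Kleitman and Winston~\cite{KW}.

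\subsection{Paper overview}

Any one attempt to add the last $D$ edges of a long path succeeds with probability $e^{-\Omega(D)}$. An algorithm could overcome this by preparing exponentially many partial paths that leave different sets of vertices uncovered. The main work is to show that no small subhypergraph of $H^k(n,p)$ offers so much choice.

Section~\ref{sec:prelim} describes the structure of paths and the sparseness properties that we need. In Section~\ref{sec:count} we count the vertex sets that paths in a sparse hypergraph can cover. Section~\ref{sec:completion} deduces that such a hypergraph is very unlikely to be completed to a long path by fresh edges. This completion lemma is applied to exploration algorithms in Section~\ref{sec:explore} and to stable algorithms in Section~\ref{sec:stable}. Section~\ref{sec:concluding} discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

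Implicit constants may depend on $k$ and $\gamma$, and on $c$ when $c$ is assumed constant. We take $n$ to be large. From now on, paths in hypergraphs are $j$-tight. We identify a hypergraph $Z$ with its edge set and write $v(Z)$ for the number of vertices it covers. Put
\[
\lambda:=\ln\ln n,\qquad \kappa:=\ln\big(2^{k+4}n^{k-j}p\big),\qquad \ell:=\frac{\ln n}{\kappa}.
\]
Note that
\begin{equation}\label{eq:p}
p=\frac{c\,a!\,b!}{(n-j)(n-j-1)\cdots(n-k+1)} .
\end{equation}
So $1\le\kappa=O(\lambda)$, and $\kappa=O(1)$ if $c$ is constant. We often use $e^{\kappa z}=n^{z/\ell}$. A long path has at least $\gamma n$ vertices, and hence at least $\gamma n/k\ge4D$ edges.

\subsection{Structure of paths}

The \emph{incidence graph} $\Gamma(Z)$ has as its \emph{nodes} the edges of $Z$ and the $j$-sets contained in them. A \emph{link} joins each edge to each of its $j$-subsets. The components of $Z$ are defined by those of $\Gamma(Z)$. The \emph{excess} of $Z$ is
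\[
x(Z):=(k-j)|Z|-v(Z).
\]
For a graph $G$, let $\beta(G)$ be the number of links, minus the number of nodes, plus the number of components. Then $G$ has exactly $2^{\beta(G)}$ \emph{even} subgraphs, that is, sets of links in which all degrees are even.

Given a path of length $g$, put $f_i:=\{v_{i(k-j)+1},\dots,v_{i(k-j)+j}\}$. Its \emph{trace} is the sequence $f_0,e_1,f_1,\dots,e_g,f_g$, which is a path in the incidence graph. Its \emph{ends} are $f_0$ and $f_g$. We use three elementary facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The nodes of the trace containing a given vertex are consecutive. Moreover $e_{i+1}\cap f_{i+k}=\emptyset$, and $e_i\cap e_{i'}=\emptyset$ for $i'\ge i+k$.
\item\label{P2} Any $m\ge1$ edges of a path cover at least $(k-j)m+j$ vertices.
\item\label{P3} The vertices can be ordered in at least $(a!\,b!)^{g-k}$ ways that give the same edges and leave the first $j$ and the last $j$ vertices in place.
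\end{enumerate}
For~\ref{P3}, as in~\cite[Section~2.1]{CGHKSZ}, cut the vertex sequence after each position congruent to $0$ or $a$ modulo $k-j$. Every edge is a union of the resulting groups, so each group may be permuted freely. At least $g-k$ groups of each of the sizes $a$ and $b$ avoid both ends.

A \emph{system} is a collection of vertex-disjoint paths, each with at least one edge. We identify a system with the set of links of its traces. The ends have degree one in this set, and all other nodes have degree zero or two. So the symmetric difference of two systems with the same set of ends is even.

\begin{lemma}\label{lem:sameends}
If two systems have the same set of ends but cover different vertex sets, then the union of their edge sets contains a connected $Z$ with $x(Z)\ge0$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph on the paths of the two systems, joining two paths once for each end they share. It is $2$-regular, so it has a cycle $S_1,S_1',\dots,S_t,S_t'$ with $\bigcup_iV(S_i)\ne\bigcup_iV(S_i')$. Let $Z$ consist of the edges of these $2t$ paths; it is connected. Put
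\[
d(S,S'):=|V(S)\cap V(S')|-(k-j)|E(S)\cap E(S')| .
\]
Each path has excess $-j$, so $x(Z)=\sum_{h,i}d(S_h,S_i')-2tj$. By~\ref{P2} we always have $d(S,S')\ge0$, and $d(S,S')\ge j$ if $S$ and $S'$ share an end. If $t\ge2$, then $2t$ different pairs share an end, and we are done.

If $t=1$, we may assume that some vertex $v$ of $S_1$ is not on $S_1'$. Then $v$ lies between the two ends of $S_1$, and every common edge lies entirely on one side of $v$. Each side contains a common end, so by~\ref{P2} each side contributes at least $j$ to $d(S_1,S_1')$.
\end{proof}

\subsection{Tame hypergraphs}

Let $C_1:=3k2^k$.

\begin{definition}
A $k$-uniform hypergraph $U$ on $[n]$ is \emph{tame} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every connected $Z\subseteq U$ with maximum vertex degree at most $\sqrt n$ has $\beta(\Gamma(Z))\le C_1(1+|Z|/\ell)$.
\item\label{T2} Every $Z\subseteq U$ with at most two components and $|Z|\le\ell$ has $x(Z)\le1$.
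\item\label{T3} At most $\sqrt n$ connected $Z\subseteq U$ satisfy $|Z|\le\ell/3$ and $x(Z)\ge0$.
\end{enumerate}
\end{definition}

Every subhypergraph of a tame hypergraph is tame. The next lemma is a first moment calculation, which is given in Appendix~\ref{app:tame}.

\begin{lemma}\label{lem:tame}
Whp $H^k(n,p)$ is tame.
\end{lemma}

Suppose that $U$ is tame with maximum degree at most $\sqrt n$. Let $G\subseteq\Gamma(U)$ have no isolated nodes, at most $h$ components, and at most $z$ nodes that are edges of $U$. Applying~\ref{T1} to each component gives
\begin{equation}\label{eq:cyc}
\beta(G)\le C_1(h+z/\ell).
\end{equation}

\section{Counting systems of paths}\label{sec:count}

In this section $U$ is a tame hypergraph with maximum degree at most $\sqrt n$ and with $|U|\le Kn$, where $K\ge1$, and $\partial$ is a set of $j$-sets. We prove two bounds. The first allows $K$ to be large and suffices for constant $c$. The second saves almost another factor of $\ell$ when $K$ is small.

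\subsection{The number of systems}

\begin{proposition}\label{prop:systems}
The number of systems in $U$ whose set of ends is $\partial$ is at most
\[
\exp\Big(O\Big(|\partial|+\frac{n\ln(K\ell)}{\ell}\Big)\Big).
\]
\end{proposition}

\begin{proof}
Let $g:=\lfloor\ell/(4C_1)\rfloor$, and mark every $g$-th edge on each path of a system. At most $n/g$ edges are marked, so there are at most $(eKg)^{n/g}$ possible marked sets. Fix one of them, and fix a system $Q_0$ with this marked set and with ends $\partial$.

Every system with the same marked set and ends is a union of \emph{segments}, which are parts of its traces that join two nodes of $Q_0$ and contain at most $g$ unmarked edges. Start with the graph $Q_0$ and, for as long as possible, add a segment of one of these systems that is not yet contained in the current graph.

An addition creates no new component, and it increases the number of links minus the number of nodes by at least one. After $r$ additions the current graph $G$ therefore satisfies, by~\eqref{eq:cyc},
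\[
r-|\partial|\le\beta(G)\le C_1\Big(|\partial|+\frac{n+rg}{\ell}\Big)\le C_1\Big(|\partial|+\frac n\ell\Big)+\frac r4 .
\]
So the final graph has $\beta(G)=O(|\partial|+n/\ell)$. It contains all the systems in question, and each of them differs from $Q_0$ by an even subgraph.
\end{proof}

\subsection{The number of vertex sets}

For almost spanning systems we can also use the fact that each vertex is covered at most once. Choosing one stretch of a path then rules out many others.

\begin{proposition}\label{prop:sets}
Let $\cF$ be the family of systems in $U$ which have $\partial$ as their set of ends and miss at most $w$ vertices. The number of different vertex sets covered by members of $\cF$ is at most
\[
\exp\Big(O\Big(\Big(\frac{Kn}{\ell}+|\partial|+w\Big)\frac{\lambda}{\ell}+\sqrt n\Big)\Big).
\]
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the union of the members of $\cF$. A \emph{junction} is a node that lies in $\partial$ or has degree at least three in $\Gamma_0$. Every component of $\Gamma_0$ meets $\partial$, and every node of degree one lies in $\partial$. The sum of $\deg-2$ over all nodes is at most $2\beta(\Gamma_0)$. Hence, by~\eqref{eq:cyc}, the sum $B$ of the degrees of the junctions satisfies
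\[
B=O(|\partial|+Kn/\ell).
\]
At a node of $\Gamma_0$ that is not a junction, each member of $\cF$ uses both links or neither.

\medskip\noindent\emph{Threads and pieces.}
Let $\emptyset\ne\cG\subseteq\cF$. Call a link \emph{common} if it lies in all members of $\cG$, and \emph{variable} if it lies in some but not all. The variable links form a graph $\Lambda=\Lambda(\cG)$. It is a union of even graphs, so its minimum degree is at least two.

Decompose $\Lambda$ into \emph{threads}, which are the maximal paths or cycles whose inner nodes have degree two in $\Lambda$. The symmetric difference of two members of $\cG$ is a union of threads. So the members of $\cG$ meet each thread in exactly two ways, its two \emph{states}, which are complementary. Every thread has a link at a junction, so there are at most $B$ threads.

Put $C_2:=20kC_1$ and $\ell':=\lfloor\ell/(6C_2)\rfloor$. Cut each thread into consecutive \emph{full pieces} with $\ell'$ links and at most one shorter piece. Define
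\[
\Psi(\cG):=\#\{\text{pieces}\}+w-\#\{\text{vertices missed by every member of }\cG\}\ \ge0 .
\]
Then $\Psi(\cF)=O(Kn/\ell+|\partial|+w)$.

If $\emptyset\ne\cG'\subseteq\cG$, then each thread of $\cG$ is either \emph{frozen} in $\cG'$, meaning that only one state occurs, or is contained in a thread of $\cG'$. Merging threads does not increase the number of pieces. Therefore $\Psi(\cG)-\Psi(\cG')$ is at least the number of pieces on frozen threads, plus the number of additional vertices missed by every member of $\cG'$.

\begin{claim}\label{claim:split}
Suppose that some full piece $\pi$ of $\cG$ contains at most $\ell'/(20k)$ junctions. Then $\cG$ can be split into two non-empty families, such that $\Psi$ drops by at least $1$ in both and by at least $\ell'/(24k)$ in one.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:split}]
A \emph{window} is a subpath of $\pi$ with $2k$ links which begins and ends at $j$-sets and has no junction as an inner node. The junctions cut $\pi$ into at most $\ell'/(20k)+1$ parts, and a part with $y$ links contains at least $(y-2k)/2$ windows. So there are at least $\ell'/3$ windows.

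Each window is contained in one of the two states of the thread of $\pi$. Hence one state contains at least $\ell'/6$ windows. Let $\cG_1$ consist of the members with that state, and let $\cG_0:=\cG\setminus\cG_1$. The thread is frozen in both families, so $\Psi$ drops in both.

Fix a member of $\cG_1$. In it, each of these windows has the form $f_i,e_{i+1},\dots,e_{i+k},f_{i+k}$, and we associate with the window the last vertex $v$ of $e_{i+1}$. This gives a set $I$ of at least $\ell'/6$ distinct vertices. Each $v\in I$ lies in neither end of its window. By~\ref{P1}, in every member of $\cG_1$ all edges containing $v$ belong to that window. Members of $\cG_0$ contain no edge of the window.

If at least half of the vertices of $I$ are missed by every member of $\cG_0$, then $\Psi(\cG_0)\le\Psi(\cG)-\ell'/12$. Otherwise, for at least $\ell'/12$ vertices $v\in I$, some member of $\cG_0$ has an edge $e_v\ni v$. This edge is outside the window of $v$, so it lies in no member of $\cG_1$. Thus some link at $e_v$ is variable in $\cG$, and its thread is frozen in $\cG_1$. Let $\pi_v$ be the piece containing this link. It suffices to show that, for every piece $\pi'$, the set $J:=\{v:\pi_v=\pi'\}$ has at most $2k$ elements.

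Let $T$ be a spanning forest of $\pi\cup\pi'$ with at most two components, and let $Z$ be the set of edges of $U$ among its nodes. For each vertex $v$, let $T_v$ be the subforest induced by the nodes containing $v$. Counting nodes minus links, we get
\[
\sum_v\#\{\text{components of }T_v\}=(k-j)|Z|+j\cdot\#\{\text{components of }T\}\le(k-j)|Z|+2j .
\]
If $v\in J$, then $T_v$ is disconnected. Indeed, any path in $\Gamma_0$ from the interior of the window of $v$ to $e_v$ passes through an end of the window, and neither end contains $v$. The sum is therefore at least $v(Z)+|J|$. Since $|Z|\le2\ell'\le\ell$, property~\ref{T2} gives $|J|\le x(Z)+2j\le2k$.
\end{proof}

Starting from $\cF$, apply Claim~\ref{claim:split} for as long as possible. This produces a binary tree of depth at most $\Psi(\cF)$, in which each branch takes the large drop at most $24k\Psi(\cF)/\ell'$ times. A leaf is determined by the depths at which it does so. Hence $\cF$ is partitioned into at most
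\[
\sum_{i\le24k\Psi(\cF)/\ell'}\binom{\Psi(\cF)}{i}=\exp\big(O(\Psi(\cF)\lambda/\ell)\big)
\]
families, in each of which every full piece contains more than $\ell'/(20k)$ junctions. Fix such a family $\cG$. It remains to show that its members cover at most $\exp(O(B/\ell+\sqrt n))$ different vertex sets. A junction lies in no more pieces than its degree, so
\begin{equation}\label{eq:full}
\text{the full pieces of $\cG$ have at most $20kB$ links in total.}
\end{equation}

\medskip\noindent\emph{Clusters.}
Add to $\Lambda$ every path of at most $2k$ common links that joins two nodes of $\Lambda$. Call the components of the resulting graph \emph{clusters}, and let $E(\cC)$ be the set of edges of $U$ among the nodes of a cluster $\cC$. The common links form a graph of maximum degree two, so each node of $\Lambda$ accounts for at most $4k$ added links. Thus $|E(\cC)|\le5k|\cC\cap\Lambda|$, where $|\cC\cap\Lambda|$ is the number of variable links in $\cC$.

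An edge that belongs to no cluster lies in all members of $\cG$ or in none. So it suffices to count the possibilities for the vertex sets covered by the edges of a member in the sets $E(\cC)$. We distinguish three kinds of cluster.

\emph{Large clusters} are those with $|E(\cC)|>\ell/3$. By~\eqref{eq:cyc} they satisfy $\beta(\cC)\le C_2|\cC\cap\Lambda|/\ell$. Let $\Lambda^*$ be the part of $\Lambda$ in large clusters, and let $y$ be its number of links. Then $\beta(\Lambda^*)\le C_2y/\ell$. A graph of minimum degree at least two has at most $3\beta$ threads, and each thread has at most one piece that is not full. So~\eqref{eq:full} gives
\[
y\le20kB+\ell'\cdot3C_2y/\ell\le20kB+y/2 .
\]
Therefore $\beta(\Lambda^*)=O(B/\ell)$, and the members of $\cG$ meet $\Lambda^*$ in at most $2^{O(B/\ell)}$ ways.

\emph{Exceptional clusters} are the other clusters for which $E(\cC)$ contains a connected $Z$ with $x(Z)\ge0$. There are at most $\sqrt n$ of them by~\ref{T3}, and each has $\beta(\cC)\le2C_1$ by~\eqref{eq:cyc}. Together they contribute a factor $2^{O(\sqrt n)}$.

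\emph{All remaining clusters} contribute nothing. To see this, fix such a cluster $\cC$ and a member $Q\in\cG$. We first show that any subpath of a trace of $Q$ which has at most $2k$ links and joins two nodes of $\cC$ lies in $\cC$.

If not, take a maximal part $R$ of this subpath that uses no link of $\cC$. Both ends of $R$ are nodes of $\cC$. They are in fact nodes of $\Lambda$, since any other node of $\cC$ is an inner node of an added path and so has both of its links of $Q$ in $\cC$. The first link of $R$ is not variable. Hence the part of $R$ up to the next node of $\Lambda$ consists of common links and was added to $\cC$, a contradiction.

Now split the edges of $Q$ in $E(\cC)$ into maximal consecutive runs. By~\ref{P1} and the preceding observation, these runs are vertex-disjoint, so they form a system $Q_\cC$. For $Q,Q'\in\cG$, the symmetric difference of $Q_\cC$ and $Q'_\cC$ is $(Q\mathbin{\triangle}Q')\cap\cC$, which is even. So $Q_\cC$ and $Q'_\cC$ have the same ends. As $\cC$ is not exceptional, Lemma~\ref{lem:sameends} shows that they cover the same vertices.
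\end{proof}

\section{The completion lemma}\label{sec:completion}

For a hypergraph $U$ on $[n]$, let $\cN(U)$ be the family of all sets $P\setminus U$, where $P$ is the edge set of a long path in the complete $k$-uniform hypergraph on $[n]$ and $D\le|P\setminus U|\le2D$.

\begin{lemma}\label{lem:completion}
Let $U$ be tame with $|U|\le Kn$, where $K\ge1$. Suppose that $K\le\lambda^{3/2}$, or that $c$ is constant and $K=n^{o(1)}$. Then
\[
\sum_{N\in\cN(U)}p^{|N|}\le e^{-\gamma D/4}.
\]
\end{lemma}

\begin{proof}
At most $kK\sqrt n$ vertices have degree greater than $\sqrt n$ in $U$. Let $U'$ be obtained by deleting all edges at these vertices. A path contains at most $k^2K\sqrt n$ of the deleted edges, and $P\setminus U'$ determines $P\setminus U$. So passing from $U$ to $U'$ costs a factor of at most $p^{-k^2K\sqrt n}=e^{o(D)}$. We may therefore assume that $U$ has maximum degree at most $\sqrt n$, provided that we allow $d:=|N|$ to range over $D\le d\le(2+o(1))D$ and bound the sum by $e^{-\gamma D/3+o(D)}$.

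Fix $d$, and for each $N$ fix a path $P$ with $N=P\setminus U$. Call the edges of $N$ \emph{new} and those of $O:=P\cap U$ \emph{old}. Note that $O\ne\emptyset$, since $|P|\ge4D$. The new edges form maximal consecutive runs. A run is \emph{inner} if it has old edges on both sides. There are at most two other runs, and we read these starting from the side of the old edges.

Let $s$ be the number of inner runs. The first $j$ vertices of an inner run, and also its last $j$ vertices, form one of the at most $k!\,Kn$ ordered $j$-tuples that lie inside edges of $U$. Put $s_0:=10D/\ell$, and note that $s_0\ge n/(\ln n)^3$.

\medskip\noindent\emph{Case 1: $s>s_0$.}
We specify $N$ by the set of initial tuples of the inner runs, the initial tuples of the other runs, the lengths of all runs, and $k-j$ further vertices for each new edge. Since $j\ge2$, the last vertex of an inner run lies in an old edge together with its predecessor. There are thus at most $k\sqrt n$ choices for it. The contribution for given $d$ and $s$ is at most
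\[
n^{2j}(d+1)^2\binom{k!\,Kn}{s}\binom ds\Big(\frac{k}{\sqrt n}\Big)^s\big(n^{k-j}p\big)^d\le n^{O(1)}\,n^{-0.4s}\,n^{3D/\ell}\le n^{O(1)}e^{-D}.
\]
Here we used $K=n^{o(1)}$ and $s\ge n/(\ln n)^3$. The sum over $d$ and $s$ is negligible.

\medskip\noindent\emph{Case 2: $s\le s_0$.}
A subset of size $O(s_0)$ can be chosen from a set of size $O(Kn)$ in
\begin{equation}\label{eq:small}
\exp\Big(O\Big(\frac D\ell(\ln K+\lambda)\Big)\Big)=e^{o(D)}
\end{equation}
ways, under either hypothesis on $K$. The old edges miss at most
\[
(1-\gamma)\theta n+(k-j)d\le u:=(1-\gamma/2)\theta n
\]
vertices.

We first show that there are only $e^{o(D)}$ possibilities for the vertex set $V(O)$. The old edges form at most $s+1$ runs. Remove the first $k$ edges of each run, or the whole run if it is shorter, and let $Y$ be the set of removed edges. By~\ref{P1}, what is left is a system $Q$. It has at most $2(s+1)$ ends and misses at most $u+k|Y|\le\theta n$ vertices. By~\eqref{eq:small}, there are $e^{o(D)}$ choices for $Y$ and for the ends of $Q$.

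If $c$ is constant and $K=n^{o(1)}$, then Proposition~\ref{prop:systems} leaves $e^{o(n)}=e^{o(D)}$ choices for $Q$. If $K\le\lambda^{3/2}$, we apply Proposition~\ref{prop:sets} with $w=\theta n$. It leaves $e^{o(D)}$ choices for $V(Q)$, because by~\eqref{eq:range}
\[
\frac{Kn\lambda}{\ell^2}=O\Big(\frac{n\lambda^{9/2}}{(\ln n)^2}\Big)=o(\theta n).
\]
In both cases $V(O)=V(Q)\cup V(Y)$ has $e^{o(D)}$ possibilities.

Next choose the set of initial tuples and the set of final tuples of the inner runs, the initial tuples of the other runs, and the lengths of all runs. By~\eqref{eq:small}, this gives another factor $e^{o(D)}$. The initial tuples can be matched with the final ones in $s!\le u^s$ ways.

All remaining vertices of the runs lie outside $V(O)$. An inner run of length $g$ has at most $(k-j)g-1$ such vertices. By~\ref{P3}, its edge set can therefore be chosen in at most $(a!\,b!)^{k-g}u^{(k-j)g-1}$ ways. For the other runs the same bound holds with exponent $(k-j)g$. The $s$ factors $u^{-1}$ cancel the factor $u^s$, and $(a!\,b!)^{k(s+2)}=e^{o(D)}$. The contribution for given $d$ and $s$ is thus at most
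\[
e^{o(D)}\Big(\frac{u^{k-j}p}{a!\,b!}\Big)^d .
\]
By~\eqref{eq:p} and $c\theta^{k-j}=1$, the expression in brackets equals $(1+o(1))(1-\gamma/2)^{k-j}\le e^{-\gamma/3}$. Summing over $d\ge D$ and $s$ completes the proof.
\end{proof}

\section{Exploration algorithms: proof of Theorem~\ref{thm:main}}\label{sec:explore}

\subsection{The barrier}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:barrier}]
We may assume that every round makes a query, so that there are at most $n^k$ rounds. Let $U_r$ be the pool after round $r$.

Suppose that the algorithm outputs a long path $P$. The number $|P\setminus U_r|$ is at least $4D$ at the start and is zero at the end. In each round it drops by at most $n/(\ln n)^2\le D$. Hence $P\setminus U_r\in\cN(U_r)$ for some $r$. Every edge of $P\setminus U_r$ is inserted in a later round, so it has not been queried by the end of round $r$.

Given the history up to that point, the unqueried $k$-sets are edges independently with probability $p$. If $U_r$ is tame, then by Lemma~\ref{lem:completion} the conditional probability that the unqueried edges contain a member of $\cN(U_r)$ is at most $e^{-\gamma D/4}$. If $H$ is tame, then so is every pool. By Lemma~\ref{lem:tame}, the algorithm succeeds with probability at most $o(1)+n^ke^{-\gamma D/4}=o(1)$.
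\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
We may assume that the algorithm never repeats a query and that it queries the edges of its output. If it makes at most $q=n^{k-j+1+o(1)}$ queries, then by Markov's inequality it whp finds at most $M:=qp\ln n=n^{1+o(1)}$ edges. Treat each query as a round, keep every edge found, and abort if there are more than $M$. This is an exploration algorithm of capacity $M$.
\end{proof}

\subsection{Reaching the barrier}

We use the extension rule of~\cite[Section~4.2]{CGHKSZ}. Write $j=a+r(k-j)$. A \emph{candidate} is a path, possibly without edges, together with the partition of its final $j$-set $J$ into consecutive blocks $W_0,\dots,W_r$, where $|W_0|=a$ and the other blocks have size $k-j$.

Suppose that $e\supset J$ is an edge and that $W_{r+1}:=e\setminus J$ is disjoint from the path. The order within $W_1$ is still free. So for each $a$-subset $W\subseteq W_1$, adding $e$ gives a candidate with blocks $W,W_2,\dots,W_{r+1}$. These $\binom{k-j}{a}$ \emph{children} have different final $j$-sets.

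\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:alg}]
Let $z_0:=\lceil(\ln n)^2\rceil$, and start with a \emph{generation} of $z_0$ disjoint candidates without edges. A $j$-set is \emph{seen} once it has been the final $j$-set of a candidate. A vertex is \emph{worn} once it lies in at least $\sqrt n$ seen sets.

A \emph{step} replaces a generation of $z$ candidates by a generation of $\lceil(1+\gamma/2)z\rceil$ children, as follows. For each candidate in turn, with final $j$-set $J$, query every $k$-set $e\supset J$ such that, at that moment,
\begin{itemize}
\item $e\setminus J$ avoids the path and all worn vertices, and
\item $e$ contains no seen set other than $J$.
\end{itemize}
The step ends as soon as enough children have been produced. The second condition ensures that all candidates have different final $j$-sets and that no $k$-set is queried twice.

A round starts with $z_0$ candidates, and it ends after $O(\lambda)$ steps when a generation has at least $z_0^2$ members. Some $z_0$ of these descend from the same starting candidate. We keep only these, and their edges form the new pool. Thus a round inserts $O(z_0\lambda)$ edges, and the pool has at most $2n$ edges. We stop, and keep one path, when the paths miss at most $(1+\gamma)\theta n$ vertices. This is a polynomial-time exploration algorithm.

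It remains to show that whp every step produces enough children. There are at most $n$ steps, so there are $O(nz_0^2)$ seen sets and $O(\sqrt n\,z_0^2)$ worn vertices. A vertex stays in the final $j$-sets for at most $k$ steps after being added, so no vertex lies in more than $2\sqrt n$ seen sets. For a given $J$, the number of $k$-sets excluded by worn vertices, by seen sets meeting $J$, and by seen sets disjoint from $J$ is therefore at most
\[
O(\sqrt n\,z_0^2)\,n^{k-j-1}+O(\sqrt n)\,n^{k-j-1}+O(nz_0^2)\,n^{k-2j}=o\big((\theta n)^{k-j}\big),
\]
where we used $j\ge2$.

So a step that falls short makes at least $(1-o(1))z\binom{\lfloor(1+\gamma)\theta n\rfloor}{k-j}$ fresh queries. That many queries produce at least $(1-o(1))(1+\gamma)z$ children in expectation. By Chernoff's inequality, the step falls short with probability $e^{-\Omega(z_0)}=o(1/n)$.
\end{proof}

\section{Stable algorithms: proof of Theorem~\ref{thm:stable}}\label{sec:stable}

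\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Call a pair of hypergraphs \emph{good} if both are tame, $\cA$ returns a long path in each, and the two outputs differ in at most $D$ edges. Let $q$ be the probability that $(H,H')$ is good. By Lemma~\ref{lem:tame}, it suffices to show that $q=o(1)$.

Let $H_0,H_1,\dots$ be the stationary Markov chain in which $H_{t+1}$ is an $\eta$-perturbation of $H_t$. Put
\[
m:=\Big\lceil\frac{10\kappa n}{\gamma D}\Big\rceil,\qquad T_0:=\Big\lceil\frac{2\ln\lambda}{\eta}\Big\rceil,\qquad T:=2mT_0 .
\]
We have $m=O(\lambda/\theta)$, so~\eqref{eq:range} and $\eta\ge(\ln n)^2/n$ give $T=o(n)$. Also $n+2mD=O(\lambda n)\le\lambda^{3/2}n$.

Let $\mathcal E$ be the event that $(H_{t-1},H_t)$ is good for all $1\le t\le T$. The chain is reversible and goodness is symmetric. Hence the transition kernel, restricted to good pairs, is a self-adjoint operator $S$ on $L^2$ of the stationary law. Since $T$ is even, the spectral theorem and Jensen's inequality give
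\begin{equation}\label{eq:lower}
\Pr(\mathcal E)=\langle1,S^T1\rangle\ge\langle1,S1\rangle^T=q^T .
\end{equation}

We now bound $\Pr(\mathcal E)$ from above. Consider sequences $(U_0,t_1,N_1,\dots,t_m,N_m)$, and write $U_i:=U_{i-1}\cup N_i$. Call such a sequence a \emph{ladder} if $U_0$ is the edge set of a path in $H_0$ and, for each $i$,
\begin{itemize}
\item $1\le t_i\le T$ and $U_{i-1}\cap H_{t_i}$ is tame;
\item $N_i\in\cN(U_{i-1}\cap H_{t_i})$ and $N_i\subseteq H_{t_i}\setminus U_{i-1}$.
\end{itemize}
In a ladder we have $|U_i|\le n+2mD\le\lambda^{3/2}n$ for all $i$.

The expected number of choices for $U_0$ is at most $\sum_{g\le n}n^j(n^{k-j}p)^g\le e^{\kappa n}$. Fix an initial part $(U_0,\dots,t_{i-1},N_{i-1})$, and condition on the states of the $k$-sets of $U_{i-1}$ at all times. This determines whether the initial part meets the requirements, and it determines every $U_{i-1}\cap H_t$. A set $N$ disjoint from $U_{i-1}$ still lies in $H_t$ with probability $p^{|N|}$. By Lemma~\ref{lem:completion}, the expected number of choices for $(t_i,N_i)$ is at most $Te^{-\gamma D/4}\le e^{-\gamma D/5}$. So a ladder exists with probability at most
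\[
e^{\kappa n}e^{-m\gamma D/5}\le e^{-n}.
\]

Next we construct a ladder from the outputs of $\cA$. Put $t_0:=0$ and $U_0:=\cA(H_0)$. Let $t_i$ be the first time after $t_{i-1}$ at which $\cA(H_{t_i})$ has at least $D$ edges outside $U_{i-1}$, and let $N_i$ be the set of these edges.

Given the chain up to the stopping time $t_{i-1}$, the members of $U_{i-1}$ lie in $H_{t_{i-1}+T_0}$ independently, each with probability at most $(1-\eta)^{T_0}+p\le2\lambda^{-2}$. If $|U_{i-1}|\le\lambda^{3/2}n$, then the expected number that do so is $o(n)$. By the binomial tail bound, this number is less than $\gamma n/(2k)$ except with probability $e^{-n}$. When it is, every long path in $H_{t_{i-1}+T_0}$ has at least $\gamma n/(2k)\ge D$ edges outside $U_{i-1}$.

Suppose that $\mathcal E$ holds and that none of these $m$ exceptional events occurs. By induction on $i$, we have $t_i\le t_{i-1}+T_0\le T$ and $|N_i|\le2D$. The second bound holds because the output at time $t_i-1$ has fewer than $D$ edges outside $U_{i-1}$, and the next output differs from it in at most $D$ edges. Since $N_i=\cA(H_{t_i})\setminus(U_{i-1}\cap H_{t_i})$, we obtain a ladder.

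Consequently $\Pr(\mathcal E)\le(m+1)e^{-n}$. Together with~\eqref{eq:lower} and $T=o(n)$, this gives $q\le e^{-n/(2T)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lowdeg}]
Take $\eta=(\ln n)^2/n$. Let $\cA(H)$ be a long path found by $f$ if there is one, and let $\sigma$ be the probability that there is one. The perturbation operator multiplies the degree-$i$ part of the orthogonal expansion of a function by $(1-\eta)^i\ge0$. So $f$ succeeds on both $H$ and $H'$ with probability at least $\sigma^2$, and
\[
\EE\|f(H)-f(H')\|_2^2\le2\eta\cdot\frac{n}{(\ln n)^4}\cdot\EE\|f(H)\|_2^2=O\Big(\frac n{(\ln n)^2}\Big)=o(D).
\]
Thus whp $\|f(H)-f(H')\|_2^2\le D/18$. If this holds and $f$ succeeds on both inputs, then the two paths differ in at most $D/2+9\cdot D/18=D$ edges. Theorem~\ref{thm:stable} now gives $\sigma^2=o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

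\subsection{General algorithms}
Our lower bounds concern specified classes of algorithms, and they do not rule out all polynomial-time algorithms. Overlap gaps can occur in easy problems, as Li and Schramm~\cite{LS} showed for shortest paths in random graphs. We nevertheless conjecture that, for constant $c>1$, no polynomial-time algorithm finds a long path. It would be interesting to know how far the exponent in Corollary~\ref{cor:query} can be raised.

\subsection{Stable algorithms below the barrier}
Theorem~\ref{thm:main} is sharp for exploration algorithms. We have not shown that Theorem~\ref{thm:stable} is sharp, since we have no stability bound for the algorithm of Section~\ref{sec:explore}. The limit for stable algorithms could therefore be a shorter path.

\subsection{The case $j=1$}
The assumption $j\ge2$ enters the lower bounds in~\ref{T1} and in Case~1 of Lemma~\ref{lem:completion}. In both places, returning to a $j$-set that has already been used costs a power of $n$. For $j=1$ such a return has constant probability, and the results on graphs quoted in the introduction show that depth-first search can then be beaten.

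\subsection{Near the threshold}
We have kept $\gamma$ fixed. For $c=1+\eps$ with $\eps\to0$, our theorems therefore do not resolve lengths on the scale $\eps n$. We expect that the barrier remains at $(1+o(1))\eps n/(k-j)^2$ well into this range.

\appendix

\section{Proof of Lemma~\ref{lem:tame}}\label{app:tame}

Let $Z$ have $z$ edges and $h\le2$ components. List the edges of each component in breadth-first order. Each edge other than the first then contains a specified $j$-subset, its \emph{base}, of an earlier edge, its \emph{parent}. There are at most $8^z$ choices for the plane forest of parents, and at most $2^{kz}$ choices for the positions of the bases within the parents.

\medskip\noindent\emph{Property~\ref{T1}.}
Let $Z$ be connected with maximum degree at most $\sqrt n$. Call an edge \emph{closing} if it shares a $j$-set other than its base with an earlier edge. Adding a closing edge increases $\beta$ by at most $2^k$, and adding any other edge leaves it unchanged.

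Since $j\ge2$, a closing edge has a vertex $w$ outside its base which lies in an earlier edge together with another of its vertices. Choosing $w$ last, we see that there are at most $k^2n^{k-j-1/2}$ choices for a closing edge with a given base. There are at most $2^z$ ways to decide which edges are closing. Hence the expected number of such $Z\subseteq H^k(n,p)$ with $y$ closing edges is at most
\[
n^k\big(2^{k+4}n^{k-j}p\big)^z\Big(\frac{k^2}{\sqrt n}\Big)^y\le n^{k+z/\ell-0.4y}.
\]
The sum over $z\ge1$ and $y\ge3k+5z/\ell$ is $O(n^{-k/5})$. So whp every such $Z$ satisfies
\[
\beta(\Gamma(Z))\le2^k(3k+5z/\ell)\le C_1(1+z/\ell).
\]

\medskip\noindent\emph{Properties~\ref{T2} and~\ref{T3}.}
To describe $Z$ we list $k$ vertices for the first edge of each component and $k-j$ vertices for each other edge. This list has $(k-j)z+hj\le kz$ entries. If $x(Z)=x\ge0$, then exactly $x+hj$ entries repeat an earlier one, and there are at most $(kz)^{2x+4j}$ ways to specify the repetitions. The expected number of such $Z\subseteq H^k(n,p)$ is therefore at most
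\[
2^{(k+3)z}(kz)^{2x+4j}\,n^{(k-j)z-x}p^z\le(kz)^{2x+4j}\,n^{z/\ell-x}.
\]
The sum over $z\le\ell$ and $x\ge2$ is at most $n^{-1+o(1)}$, and the sum over $z\le\ell/3$ and $x\ge0$ is at most $n^{1/3+o(1)}$. Markov's inequality gives~\ref{T2} and~\ref{T3} whp. \qed

\end{document}
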